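# Off-Diagonal Long-Range Order in Calogero–Sutherland Models of Arbitrary Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of $N$ bosons on a circle in which each particle is correlated, with exponent $\beta$, with $r$ neighbours on either side. Auberson, Jain and Khare found off-diagonal long-range order for $r=1$ and integer $\beta$. We prove it for every $r$ and every real $\beta>0$. We then determine the number of condensed particles up to constant factors, uniformly in $N$ and $r$. In particular, a finite fraction condenses if and only if $r$ stays bounded. Finally, we show that at large range the thermodynamic condensate fraction is asymptotic to $C_\beta(e/r)^{\beta/2}$, with an explicit constant $C_\beta$, and we describe the crossover to the Sutherland model.

## 1 Introduction

Much of what is known about the Calogero–Sutherland systems [1] comes from the fact that their squared ground states are eigenvalue densities of random matrices. On a circle, the bosonic one-particle density matrix decays like $|x|^{-\beta/2}$, so there is no condensate. For $\beta=1$ this is due to Lenard and Widom [2]. The general formula was predicted in [3], and follows from the recent Fisher–Hartwig theorem of Chhaibi, Méliot, Najnudel and Nikeghbali [4].

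Jain and Khare [5] introduced a model whose ground state keeps only the factors between adjacent particles. Auberson, Jain and Khare [6] discovered that its bosonic version does condense. They obtained the condensate fraction for integer $\beta$ by a residue calculation.

The two models are joined by the truncated Calogero–Sutherland models [7,8], in which $r$ neighbours are kept. The associated classical gas is the short-range plasma of [9]. Numerical work on five trapped particles [7] shows coherence weakening as $r$ grows, and Tummuru, Jain and Khare [8] asked whether off-diagonal long-range order survives for $r>1$. We know of no earlier answer. The method of [6] needs a product over single gaps, while that of [4] needs a matrix model. Neither is available at intermediate range.

Here we answer this question and find how much condensate remains. Let $N\ge2r+2$, and order the particles on a circle of length $N$, with $x_{i+N}=x_i+N$. The wave function is the symmetric extension of

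$$\psi=\prod_{i=1}^N\prod_{k=1}^r\sin^\beta\frac{\pi(x_{i+k}-x_i)}N. \tag{1}$$

It is the ground state of $H=E_0+\frac12\sum_iQ_i^+Q_i$, where $Q_i=\partial_i-\partial_i\log\psi$. This is the Hamiltonian of [8], and for $r=1$ that of [6]. The density matrix is a positive, translation-invariant kernel. Its largest eigenvalue is therefore the occupation of zero momentum,

$$N_0=\|\psi\|^{-2}\int dx_1\cdots dx_{N-1}\Big(\int dy\,\psi(x_1,\dots,x_{N-1},y)\Big)^2. \tag{2}$$

Off-diagonal long-range order means that $N_0/N$ stays away from zero [10].

To state the result, put

$$f_L(x)=\log\Big(\frac L\pi\sin\frac{\pi x}L\Big),\qquad \sigma_L(m)=f_L(m\wedge r)-(m\wedge r)f_L'(r), \tag{3}$$

where $m\wedge r=\min(m,r)$, and

$$S=2\sum_{1\le m<N/2}e^{-\beta\sigma_N(m)/2}. \tag{4}$$

Define also

$$C_\beta=\frac{\Gamma(1+\beta)A_\beta^2}{(2\pi\beta^2)^{\beta/2}},\qquad A_\beta=\lim_{n\to\infty}n^{-\beta/4}\prod_{j=0}^{n-1}\frac{\Gamma(1+\beta j)\,\Gamma(1+\beta j+\beta)}{\Gamma(1+\beta j+\beta/2)^2}. \tag{5}$$

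The limit exists and is positive, since the logarithm of the $j$th factor is $\beta/(4j)+O(j^{-2})$. Throughout, the positive constants $c,C$, and those implied by $O(\cdot)$, depend on $\beta$ only.

**Theorem.** *Let $\beta>0$, $r\ge1$ and $N\ge 2r+2$. Then*

*(i) $N_0\ge64^{-\beta r}(N-2)$;*

*(ii) $cS\le N_0\le CS$;*

*(iii) $N_0/S\to C_\beta$ along every sequence of pairs $(N,r)$ with $r\to\infty$ and $S\to\infty$.*

Since $\sigma_N(m)=\log(m\wedge r)+O(1)$, part (ii) says that $N_0$ has the order of

$$Nr^{-\beta/2}+\sum_{m\le r}m^{-\beta/2}.$$

Thus there is long-range order exactly when $r$ is bounded. For fixed $r$ we have $S/N\to(e/r)^{\beta/2}$. By (iii), the limit points $n_0(r)$ of $N_0/N$ as $N\to\infty$ therefore satisfy

$$n_0(r)=C_\beta\Big(\frac er\Big)^{\beta/2}(1+o(1)),\qquad r\to\infty. \tag{6}$$

Several of our tools come from the theory of log-gases. Convexity in the ordered sector, block averages and the comparison of averaged gap observables are taken from [11]. Related arguments for circular Riesz gases appear in [12]. Changes of variables in partition functions are familiar from [13]. Here we use a change of variables whose scale is chosen according to the configuration. The choice of scale $\ell$ costs a factor $e^{C\ell}$, but is needed only with probability $e^{-c\ell^2}$. This is what makes the estimates uniform in the range.

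The paper is arranged as follows. Section 2 collects properties of the measure $\psi^2$. In Sec. 3 we express $N_0$ through two inserted half charges and prove (i). Section 4 treats the screening of these charges, and Sec. 5 proves (ii) and (iii). Section 6 is a summary. Two longer calculations are given in the Appendix.

## 2 The ground state as a log-concave measure

Consider $n\ge2r+1$ ordered points on a circle of length $L$, with gaps $g_i=x_{i+1}-x_i$. We integrate over the simplex $\sum g_i=L$, using Lebesgue measure in any $n-1$ gaps.

An *arc* $b=(i,j)$, with $i<j$ and taken modulo $n$, has size $|b|=j-i$, length $x_b=x_j-x_i$ and deviation $u_b=x_b-|b|$. We write $b\ni a$ if it covers the gap $a$. A *bond* is an arc of size at most $r$. Sums over $b$ run over bonds unless stated otherwise. For $L=n$ set

$$Z_n=\int\exp\Big[2\beta\sum_bf_n(x_b)\Big],$$

and let $P_{n,r}$ and $E_{n,r}$ be the corresponding probability and expectation. They are invariant under the shift $\theta$ of the gap labels. Hence every $u_b$ has mean zero.

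We have $f_L(x)=\log x+\varphi(x/L)$, where $\varphi(s)=\log(\sin\pi s/\pi s)$ is smooth, even and concave on $(-1,1)$. Moreover,

$$-f_L''(x)\ge\max\{x^{-2},f_L'(x)^2\},\qquad |f_L^{(j)}(x)|\le Cx^{-j}\quad(x\le\tfrac34L,\ j=1,2,3). \tag{7}$$

So $P_{n,r}$ is log-concave, and so is the law of every $x_b$. We use the following standard facts [14,15].

1. A positive log-concave variable $Y$ satisfies $EY^2\le2(EY)^2$, and $P(Y\le\delta EY)\le\delta$ for $0<\delta<1$.
2. If $Y$ is log-concave and $P(|Y|>t_0)\le1/4$, then $P(|Y|>t)\le Ce^{-ct/t_0}$ for all $t>0$ (Borell's lemma).
3. Let a density on a simplex be proportional to $\exp[2\beta\sum w_bf_L(x_b)]$, with $w_b\ge0$ and positive weights on the single gaps. If $dF=\sum\alpha_b\,dx_b$, the Brascamp–Lieb and Cauchy–Schwarz inequalities give

$$\operatorname{Var}F\le E\sum_b\frac{\alpha_b^2}{2\beta w_b|f_L''(x_b)|}. \tag{8}$$

Below the scale $r$ the gas is very rigid. We show in Appendix 1 that every arc with $|b|\le k\le2r$ satisfies

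$$P_{n,r}(|u_b|>t)\le C\exp\big[-ct^2(t/k)^{1/10}\big],\qquad 0<t\le k. \tag{9}$$

Apply fact 2 with $t_0=C|b|^{1/20}$, using Markov's inequality when $|b|$ is bounded. This gives

$$P_{n,r}(|u_b|>t)\le C\exp\big[-ct\,|b|^{-1/20}\big],\qquad t>0,\quad |b|\le2r. \tag{10}$$

Now let $G$ be a fixed bounded continuous function of finitely many gaps, and let $r_*=\lfloor(n-1)/2\rfloor$ be the largest range. We need two properties.

**(A)** *$E_{n,r}G-E_{n,r_*}G\to0$ as $r\to\infty$, uniformly in $n$.*

**(B)** *For each $\varepsilon>0$, the number of $m$ modulo $n$ with $|\operatorname{Cov}_{n,r}(G,G\circ\theta^m)|>\varepsilon$ is bounded independently of $n$ and $r$.*

Each gap lies in $[\delta,1/\delta]$ with probability at least $1-2\delta$. By approximation in $L^2$, we may therefore take $G$ smooth, with compact support in the open orthant. Then all $g_a\partial_aG$ are bounded. Using only bonds of size one in (8), we get

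$$\operatorname{Var}\Big(\sum_mc_m\,G\circ\theta^m\Big)\le C_G\sum_mc_m^2. \tag{11}$$

Take $c_m=\operatorname{Cov}(G,G\circ\theta^m)$. Then

$$\sum c_m^2=\operatorname{Cov}\Big(G,\sum c_mG\circ\theta^m\Big)\le C_G'\Big(\sum c_m^2\Big)^{1/2},$$

which proves (B).

For (A), let $r<r'\le\min(2r,r_*)$ and

$$T=2\beta\sum_{r<|b|\le r'}[f_n(x_b)-f_n(|b|)].$$

The deviations of the arcs of a given size add up to zero, so $T\le0$ by concavity.

We claim that each term of $T$ has expectation $O(r^{-19/10})$ under $P_{n,r}$. Subtract its linear part, which has mean zero. On $|u_b|\le|b|/2$ the remainder is $O(u_b^2/r^2)$, and $Eu_b^2\le Cr^{1/10}$ by (10). The complementary event has probability at most $C\exp(-cr^{19/20})$. It contributes negligibly, because the remainder has bounded second moment by fact 1 applied to $x_b$ and $n-x_b$.

The measures $P_s\propto e^{sT}P_{n,r}$, $0\le s\le1$, therefore satisfy

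$$\int_0^1\operatorname{Var}_sT\,ds=E_1T-E_0T\le Cnr^{-9/10}.$$

They are shift invariant and obey (11). With $\bar G=n^{-1}\sum_mG\circ\theta^m$, it follows that

$$|E_{n,r'}G-E_{n,r}G|\le\int_0^1|\operatorname{Cov}_s(\bar G,T)|\,ds\le C_G'\,r^{-9/20}.$$

Summing over successive doublings of the range proves (A).

## 3 Off-diagonal long-range order at finite range

From now on $n=N-1$. Insert one or two extra points $y_a$ in the gaps $a$, with charges $\tau_a\ge0$ of sum at most one. Take $L=n+\sum\tau_a$, write $f=f_L$, and define

$$\mathcal E(x,y)=\sum_bf(x_b)+\sum_a\tau_a\Big[\sum_{j=a-r+1}^{a+r}f(|x_j-y_a|)-\sum_{b\ni a,\ |b|=r}f(x_b)\Big]. \tag{12}$$

A point of charge one is an ordinary particle. It acquires $2r$ bonds, and it pushes out of range the $r$ bonds of size $r$ that cover it. For a single unit charge, the integral of $e^{2\beta\mathcal E}$ is thus $Z_N$.

Let $Z^{(m)}(q)$ be the integral for charges $1-q$ and $q$ in the gaps $0$ and $m$. Expand the square in (2) and sort the two integration points according to the gaps they occupy. This gives the exact representation

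$$N_0=\sum_{m=0}^{n-1}\gamma_m,\qquad\gamma_m=\frac{Z^{(m)}(1/2)}{Z_N}=\gamma_{n-m}. \tag{13}$$

A point of charge zero contributes just the length of the interval available to it. For $m\ne0$ this is one gap of the $N$-particle system, of mean one. Hence

$$Z^{(m)}(0)=Z^{(m)}(1)=Z_N\qquad(m\neq0).$$

For $m=0$ it is two such gaps. By the Cauchy–Schwarz inequality, $\gamma_m\le1$ for $m\ne0$, and $\gamma_0\le2$.

Let $m\ne0$. The terms of (12) that depend on $q$ consist of at most $3r$ terms of weight $q$ and at most $3r$ of weight $1-q$. A bond of size $r$ covering both gaps has weight zero for every $q$. Equations (7) and (8) give

$$\frac{d^2}{dq^2}\log Z^{(m)}(q)=\operatorname{Var}_q(2\beta\,\partial_q\mathcal E)\le\frac{6\beta r}{q(1-q)}.$$

Consequently

$$\log\gamma_m=-\frac12\int_0^1\min(q,1-q)\,\frac{d^2}{dq^2}\log Z^{(m)}(q)\,dq\ge-6\beta r\log2. \tag{14}$$

This proves part (i).

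For $r=1$, eq. (13) also gives a closed form for every real $\beta$. Replace each sine by its argument. The ratio of the true integrand to the new one lies between $1-C\sum g_i^2/N^2$ and $1$. The new gap law is a Dirichlet distribution with bounded second moments, so the relative error is $O(1/N)$.

After the $y$ integrations, two gaps have weight $g^{3\beta+1}\Gamma(\beta+1)^2/\Gamma(2\beta+2)$ and the other $N-3$ have weight $g^{2\beta}$. Dirichlet's integral then yields

$$\lim_{N\to\infty}\frac{N_0}N=\frac{\Gamma(\beta+1)^4\,\Gamma(3\beta+2)^2}{\Gamma(2\beta+1)^2\,\Gamma(2\beta+2)^3}\qquad(r=1). \tag{15}$$

At integer $\beta$ this is the formula of [6].

## 4 Screening of the inserted charges

To find the true dependence on $r$ we treat three cases together. Put $\Theta(L)=L\sum_{k=1}^rf_L(k)$, and define $M$ and $\Xi$ as follows.

| Case | Charges | $M$ | $\Xi-\Theta(L)+\Theta(n)$ |
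|---|---|---|---|
| I | $1$ in gap $0$ | $r$ | $0$ |
| II | $\frac12$ in gap $0$ | $r$ | $-\sigma_L(r)/8$ |
| III | $\frac12$ in each of the gaps $0$ and $m$, with $1\le m\le n/2$ | $m\wedge r$ | $-\sigma_L(m)/4$ |

Let $\nu$ be the measure with density $e^{2\beta(\mathcal E-\Xi)}/Z_n$, and let $z$ be its total mass. In particular,

$$\gamma_m=\frac{z_{\rm III}}{z_{\rm I}}\,e^{-\beta\sigma_N(m)/2}. \tag{16}$$

We shall prove two statements, valid in all three cases.

**(C)** *There is $M_0=M_0(\beta)$ such that $c\le z\le C$ whenever $M\ge M_0$.*

**(D)** *For each $\varepsilon>0$ there are bounded continuous functions $G_{1/2},G_1$ of finitely many gaps, independent of $n,r,m$, such that*

$$\Big|z-E_{n,r}\prod_aG_{\tau_a}\circ\theta^a\Big|\le\varepsilon\qquad\text{whenever }M\ge M(\varepsilon,\beta).$$

**Regular configurations.** Configurations on the circle of length $L$ will carry a prime. For an integer $\ell\ge64$ put $\epsilon_k=\ell^{3/4}k^{1/4}$. Let $\mathcal R_\ell$ be the set on which, for every occupied gap $a$ and every $k$ with $\ell\le k\le r$,

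$$|u'_b|\le\epsilon_k/10\quad\text{for all bonds of size at most $k$ with ends in }[a-2k,a+2k]. \tag{17}$$

These sets increase with $\ell$. Let $\mathcal G$ be the set on which $|u_b'|\le n^{1/4}$ for all bonds.

Suppose $x'$ is random, and each $u'_b$ differs by at most one from the deviation of a fixed arc, of size at most $|b|+1$, under $P_{n,r}$ or $P_{N,r}$. By (9), the conditions (17) at scale $k$ fail with probability at most

$$Ck^2\exp\big[-c\ell^2(k/\ell)^{17/40}\big]. \tag{18}$$

Summing over $k$, and using (10) for $\mathcal G$, we obtain

$$P(x'\notin\mathcal R_\ell)\le Ce^{-c\ell^2},\qquad P(x'\notin\mathcal G)\le Ce^{-cn^{1/5}}. \tag{19}$$

**Making room for a charge.** Let $128\le\ell\le M/10$, and start from a configuration $(x,y)$ on the circle of length $n$. Around each occupied gap $a$ take the block $[x_{a-\ell+1},x_{a+\ell}]$, of length $D_a$. Dilate it, together with $y_a$, to length $D_a+\tau_a$, and leave the other gaps alone.

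This defines an injective map $(x',y')=\Phi_\ell(x,y)$ whose image contains $\mathcal R_\ell$. Each block is described by $2\ell$ positive variables, so the Jacobian is $\prod_a(1+\tau_a/D_a)^{2\ell-1}$.

For a charge $\tau$ in gap $0$, let a hat denote the effect of its own dilation alone. Put $V_K=\sum_{b\ni0,\,|b|=K}\hat u_b$ and

$$\begin{aligned}\Lambda_K={}&\sum_{|b|\le K}[f(\hat x_b)-f(x_b)]+\tau\sum_{j=1-K}^Kf(|\hat x_j-\hat y|)-\tau f'(K)V_K\\&-\tau Kf(K)-\tau\sum_{k=1}^Kf(k)+\tfrac12\tau(1-\tau)[f(K)-Kf'(K)].\end{aligned} \tag{20}$$

Define $\Lambda_K^a$ in the same way around gap $a$. Appendix 2 shows that, if $x'\in\mathcal R_\ell\cap\mathcal G$ and $\ell\le K\le M$, then

$$\mathcal E(x',y')-\sum_bf_n(x_b)=\Xi+\sum_a\Lambda_K^a+O(\ell^{3/2}K^{-1/2}), \tag{21}$$

$$\Lambda^a_K\le C\ell. \tag{22}$$

The bound (22) uses only the conditions (17) with $k\le K$, and it holds for $f=\log$ as well.

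For a set $\mathcal A\subset\mathcal R_\ell\cap\mathcal G$ of configurations $x'$, the change of variables now gives

$$\nu(\mathcal A)=e^{O(\ell^{3/2}K^{-1/2})}\,E_{n,r}\Big[1_{\mathcal A}(\Phi_\ell x)\prod_a\Big(1+\frac{\tau_a}{D_a}\Big)^{2\ell-1}\int e^{2\beta\Lambda_K^a}dy_a\Big]. \tag{23}$$

On this set $D_a\ge\ell/2$ and $g_a\le\ell$. Taking $K=\ell$, we find $\nu(\mathcal A)\le e^{C\ell}P_{n,r}(\Phi_\ell x\in\mathcal A)$.

Let $\ell$ run through the powers of two from $128$ to $\ell_*$, the largest one not exceeding $M/10$. By (19),

$$\nu(\mathcal G\cap\mathcal R_{128})\le C,\qquad\nu\big(\mathcal G\cap(\mathcal R_\ell\setminus\mathcal R_{\ell/2})\big)\le Ce^{C\ell-c\ell^2}. \tag{24}$$

These bounds are summable.

**The remaining configurations.** Let $\mathcal B$ be the complement of $\mathcal G\cap\mathcal R_{\ell_*}$. Under any law covered by (19), it has probability at most $\delta=C\exp(-cM^{1/5})$. We check that

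$$\nu(\mathcal B)\to0\quad\text{uniformly as }M\to\infty. \tag{25}$$

In case I, $\nu/z$ is $P_{N,r}$, and $x'$ is obtained by deleting a particle. So $\nu(\mathcal B)\le\delta z$. With (24) this gives $z\le C+\delta z$. Hence $z_{\rm I}\le C$ for large $r$, and (25) follows.

In case III, the weight $e^{2\beta\mathcal E}$ is the geometric mean of the weights at $q=0$ and $q=1$. Its integral over $\mathcal B$ is at most

$$Z_N\,(E_{N,r}[g\,1_{\mathcal B}])^{1/2}\le Z_N(2\delta)^{1/4},$$

where $g$ is the gap containing the uncharged point. Thus $\nu(\mathcal B)\le Cz_{\rm I}M^{\beta/2}\delta^{1/4}\to0$.

In case II, the weight is the geometric mean of those for charges $0$ and $1$, both on the circle of length $n+\frac12$. The integral with charge $\tau$ scales as $L^{n+2\beta r(n+\tau)}$. Rescaling the two circles to lengths $n$ and $N$ therefore produces the factor

$$\Big(1+\frac1{2n}\Big)^{n+2\beta rn}\Big(1-\frac1{2N}\Big)^{n+2\beta rN}\le C.$$

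The integral over $\mathcal B$ is thus at most $C(Z_nZ_N)^{1/2}\delta^{1/4}$. Also,

$$\Theta''(L)=\frac1L\sum_{k=1}^r(k/L)^2\varphi''(k/L)=O(1). \tag{26}$$

It follows that $\nu(\mathcal B)\le Cz_{\rm I}^{1/2}r^{\beta/4}\delta^{1/4}\to0$.

**Proof of (C).** The upper bound follows from (24) and (25). For the lower bound, fix $\ell$ large and $\eta$ small. For large $M$, the event that $\Phi_\ell x\in\mathcal R_\ell\cap\mathcal G$ and every occupied gap exceeds $\eta$ has probability at least $1/2$.

On this event the first sum in $\Lambda_\ell^a$ is nonnegative, because $f$ increases on $(0,L/2)$. If $y_a$ is in the middle third of its gap, the other terms are bounded below in terms of $\ell$ and $\eta$. Equation (23) gives $z\ge c$.

**Proof of (D).** Fix a power of two $\ell\ge128$ and an integer $K\ge\ell$. Choose a continuous function $\chi$, with values in $[0,1]$, of the dilated gaps within $2K$ of gap $0$. We require $\chi=1$ when the conditions of $\mathcal R_{\ell/2}$ at that gap hold for $k\le K$, and $\chi=0$ unless those of $\mathcal R_\ell$ do. Set

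$$G_\tau=\chi\,(1+\tau/D_0)^{2\ell-1}\int e^{2\beta\Lambda_K}dy,\qquad\text{with }f=\log\text{ in (20)}.$$

This function is continuous, and by (22) it is bounded by $e^{C\ell}$.

Let $M\to\infty$. The two dilations then affect disjoint windows. Replacing $f_L$ by $\log$ changes $\Lambda_K$ by $o(1)$, uniformly on the support of $\chi$. Write $\kappa=C\ell^{3/2}K^{-1/2}$ and $I=E_{n,r}\prod_aG_{\tau_a}\circ\theta^a$. Apply (23) to $\mathcal R_\ell\cap\mathcal G$ for a lower bound. Apply it to $\mathcal R_{\ell/2}\cap\mathcal G$, together with (24) and (25), for an upper bound. The result is

$$e^{-\kappa}\big(I-e^{C\ell}p\big)-o(1)\le z\le e^{\kappa}I+Ce^{-c\ell^2}+o(1),$$

where $p$ is the sum of (18) over $k>K$. Choosing first $\ell$, then $K$, and then $M$ large proves (D).

## 5 The condensate at large range

By (16) and (C), $\gamma_m$ is comparable to $e^{-\beta\sigma_N(m)/2}$ when $m\wedge r\ge M_0$. For the other terms of (13), the bound $\gamma_m\le2$ suffices to give $N_0\le CS$.

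For the reverse inequality, use (14) if $r<M_0$. If $r\ge M_0$, the terms with $m\ge M_0$ carry a fixed fraction of $S$. This proves part (ii).

To find the constant in (iii), we evaluate cases I and II at the range $r=r_*$, marking the corresponding masses by a star. We use Morris's integral [16]. In the circular ensemble of $n$ points with Dyson index $2\beta$,

$$W_n(\tau):=E\prod_{j=1}^n|1-e^{i\vartheta_j}|^{2\beta\tau}=\prod_{j=0}^{n-1}\frac{\Gamma(1+\beta j)\,\Gamma(1+\beta j+2\beta\tau)}{\Gamma(1+\beta j+\beta\tau)^2}. \tag{27}$$

Thus $W_n(\frac12)\sim A_\beta n^{\beta/4}$. At $\tau=1$ the product telescopes, and $W_n(1)\sim(\beta n)^\beta/\Gamma(1+\beta)$.

Let $Y_\tau$ be the integral of $e^{2\beta\mathcal E}$ for one charge $\tau\in\{0,\frac12,1\}$ at range $r_*$. In particular $Y_0=Z_n$ and $Y_1=Z_N$. Compared with the full-range integrand in (27), it lacks only $O(n)$ sine factors, each with exponent in $[0,2\beta]$. They belong to:

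- the antipodal pairs, if $n$ is even;
- the one or two particles farthest in label from $y$;
- the bonds of size $r_*$ covering $y$.

On $\mathcal G$, each of these separations is $L/2+O(n^{1/4})$. The product of the missing factors is therefore $1-O(n^{-1/2})$ on $\mathcal G$, and it always lies in $[0,1]$. The probability of $\mathcal G$ tends to one, by (25) and (C) for $\tau>0$ and by (19) for $\tau=0$. So the missing factors may be restored, with relative error $o(1)$.

Rescaling the circle to unit length and extracting the factors $L/\pi$ gives the prefactor $e^{h(\tau)}$, where

$$h(\tau)=n\log(n+\tau)+2\beta r_*(n+\tau)\log\frac{n+\tau}\pi.$$

Here $h''\to\beta$ uniformly on $[0,1]$. The powers of two relating sines to chords cancel in the following ratio, and we obtain

$$\frac{Y_{1/2}^2}{Y_0Y_1}\sim e^{-\beta/4}\,\frac{W_n(1/2)^2}{W_n(1)}. \tag{28}$$

We can also compute this ratio from the definition of $z$. At $r=r_*$ we have $\sigma_L(r)=\log(n/\pi)+o(1)$, and (26) gives

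$$\Theta''\to\int_0^{1/2}\Big(1-\frac{\pi^2s^2}{\sin^2\pi s}\Big)ds=\frac12-\log2.$$

Hence

$$\frac{Y_{1/2}^2}{Y_0Y_1}\sim\frac{(z_{\rm II}^*)^2}{z_{\rm I}^*}\,e^{-\beta/4}\Big(\frac{2\pi}n\Big)^{\beta/2}. \tag{29}$$

Comparing (28) with (29), we find

$$(z_{\rm II}^*)^2/z_{\rm I}^*\to C_\beta\qquad(n\to\infty). \tag{30}$$

Now return to general $r$. Given $\varepsilon$, take the functions supplied by (D), and let $r$ be large. By (A) and (D), $z_{\rm I}=z_{\rm I}^*+O(\varepsilon)$. By (A), (B) and (D),

$$z_{\rm III}=(E_{n,r}G_{1/2})^2+O(\varepsilon)=(z_{\rm II}^*)^2+O(\varepsilon),$$

except for a number of values of $m$ bounded in terms of $\varepsilon$ and $\beta$. For all other $m\le n/2$, eqs. (16) and (30) give

$$\gamma_m=\big(C_\beta+O(\varepsilon)\big)\,e^{-\beta\sigma_N(m)/2}. \tag{31}$$

The exceptional terms contribute a bounded amount to both $N_0$ and $S$, which is negligible when $S\to\infty$. Since $\varepsilon$ is arbitrary, part (iii) follows. ∎

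## 6 Summary

We have followed the condensate from the nearest-neighbour model to the Sutherland model. The main features, and some questions that remain, are as follows.

1. The order found in [6] persists at every finite range and every positive coupling. It is destroyed by any growth of the range to infinity with $N$, however slow.

2. For $N\gg r$, the right side of (31) behaves as $C_\beta m^{-\beta/2}e^{\beta m/(2r)}$ up to $m=r$, and is constant afterwards. Coherence is therefore lost only over the first $r$ particles. This explains the factor $e^{\beta/2}$ in (6).

3. For $\beta=1$ we have $C_1=G_B(3/2)^4/\sqrt{2\pi}$, with $G_B$ the Barnes function. This is the known amplitude for impenetrable bosons [2]. For $\beta=2$, Wallis's product gives $A_2=\sqrt\pi$ and $C_2=1/4$, so that $n_0(r)\sim e/(4r)$.

4. If $\beta<2$ and $r/N\to\rho\in(0,\frac12]$, part (iii) gives the crossover law
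$$N_0\sim2C_\beta N^{1-\beta/2}\int_0^{1/2}\Big[\frac{\pi\,e^{\pi(s\wedge\rho)\cot\pi\rho}}{\sin\pi(s\wedge\rho)}\Big]^{\beta/2}ds.$$
At $\rho=\frac12$ this agrees with the value for the Sutherland model implied by [4].

5. We have not obtained a rate of convergence in (6), or pointwise asymptotics of the density matrix in the spatial separation. The fermionic and trapped models also lie outside the present analysis.

## Appendix

### 1. Proof of the rigidity estimate (9)

For $s\le r/4$ let

$$B_{i,s}=s^{-2}\sum_{p=i}^{i+s-1}\ \sum_{q=i+s}^{i+2s-1}(x_q-x_p).$$

Its mean is $s$. By (8) and fact 1, its variance is at most $4/\beta$. We first show that

$$P(|B_{i,s}-s|>t)\le Ce^{-ct^2},\qquad0<t\le s, \tag{32}$$

following Maurey's use of the Prékopa–Leindler inequality [17].

For a suitable constant $C_1$, the set

$$\mathcal A=\{|B_{i,s}-s|\le C_1,\quad x_{i+3s-1}-x_{i-s}\le16s\}$$

has probability at least $1/2$. Let $\tilde{\mathcal A}=\{|B_{i,s}-s|>t\}$, where we may assume $t\ge2C_1$. For $x\in\mathcal A$ and $\tilde x\in\tilde{\mathcal A}$ put

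$$d(x,\tilde x)=\sum_b\Big(\frac{x_b-\tilde x_b}{x_b+\tilde x_b}\Big)^2.$$

There are two possibilities.

- If $\tilde x_{i+2s-1}-\tilde x_i\le48s$, the $s^2$ bonds in $B_{i,s}$ have $x_b+\tilde x_b\le64s$. The Cauchy–Schwarz inequality gives $d\ge(t/128)^2$.
- Otherwise each of the $s^2$ bonds from $[i-s,i)$ to $[i+2s,i+3s)$ has $\tilde x_b\ge3x_b$. Then $d\ge s^2/4$.

In both cases $d\ge ct^2$. Since $f_n-\log$ is concave, the density $\varrho$ of $P_{n,r}$ satisfies

$$\varrho\Big(\frac{x+\tilde x}2\Big)\ge\sqrt{\varrho(x)\varrho(\tilde x)}\,\prod_b\Big(\frac{x_b+\tilde x_b}{2\sqrt{x_b\tilde x_b}}\Big)^{2\beta}\ge e^{\beta d(x,\tilde x)}\sqrt{\varrho(x)\varrho(\tilde x)}.$$

The Prékopa–Leindler inequality gives $1\ge e^{ct^2}\sqrt{P(\mathcal A)P(\tilde{\mathcal A})}$, which proves (32).

To deduce (9) we may assume $t\ge16$. Let $s_0$ and $s_1$ be the largest powers of two not exceeding $t/8$ and $k/8$, respectively. Then $s_0\le s_1\le r/4$. For a dyadic interval $J\subset\mathbb Z$, let $U_J$ be the average of $x_p-p$ over $J$.

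Each label $i$ has dyadic intervals $J^-$ and $J^+$ of size $s_0$ on its left and right, both within distance $2s_0$. Since the particles are ordered,

$$U_{J^-}-2s_0\le x_i-i\le U_{J^+}+2s_0.$$

Passing from an interval of size $s$ to a neighbour, or to its parent, changes $U$ by at most one quantity $|B_{j,s}-s|$. Join the intervals at the two ends of $b$ by going up to size $s_1$, across, and down again. This bounds $|u_b|$ by $4s_0\le t/2$ plus a bounded number of such quantities for each dyadic $s\in[s_0,s_1]$.

If $|u_b|>t$, one of these quantities must exceed $c_1t(s/k)^{1/20}$, where $c_1$ is a small absolute constant. This threshold is at most $s$, so (32) applies. The probability is at most

$$C\sum_{s\ge s_0,\ s\text{ dyadic}}\exp\big[-ct^2(s/k)^{1/10}\big].$$

If $t^2(t/k)^{1/10}\ge1$, the sum is bounded by a constant times its first term, which gives (9). Otherwise (9) is trivial. ∎

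### 2. Proof of the energy estimates (21) and (22)

The dilations change the length of a bond by at most one. By (17), a bond of size $k\ge\ell$ that meets a block has length $k+O(\epsilon_k)$, lying in $[4k/5,6k/5]$, before or after either dilation. The same holds for the distance from $y_a$ to its $k$th neighbour on either side. So (7) controls all the Taylor remainders below. We also use $\ell\le\epsilon_k\le k$.

*Change of circumference.* On $(0,3n/4]$ we have $(f_L-f_n)''=O(n^{-3})$. Expand about $x_b=|b|$. The linear terms cancel, since $\sum_{|b|=k}u_b=0$. On $\mathcal G$ we get

$$\sum_b(f_L-f_n)(x_b)=n\sum_{k=1}^r(f_L-f_n)(k)+O(n^{-1/2}). \tag{33}$$

*One charge.* Put $h_b=\hat x_b-x_b\in[0,\tau]$, and let $\ell<k\le r$. Every gap is covered by $k$ bonds of size $k$, so $\sum_{|b|=k}h_b=\tau k$. At most $3k$ of these bonds have $h_b\ne0$. All but $O(\ell)$ of them have $h_b=\tau1_{b\ni0}$. Furthermore,

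$$v:=V_k-V_{k-1}=\hat x_k-\hat x_{1-k}-(2k-1)=O(\epsilon_k),\qquad V_k=O(k\epsilon_k).$$

Evaluate $f,f',f''$ at $k$. Up to errors $O(\epsilon_k^2/k^2)$, the six terms of (20) contribute the following to $\Lambda_k-\Lambda_{k-1}$, in order:

$$\begin{gathered}\tau kf'+\tau f''V_k-\tfrac12\tau^2kf'',\qquad \tau[2f+(v-1)f'],\qquad-\tau[vf'+f''V_k],\\-\tau[f+(k-1)f'-\tfrac12kf''],\qquad-\tau f,\qquad-\tfrac12\tau(1-\tau)kf''.\end{gathered}$$

Their sum is zero. Since $\epsilon_k^2/k^2=\ell^{3/2}k^{-3/2}$, we conclude that

$$\Lambda_{K'}-\Lambda_K=O(\ell^{3/2}K^{-1/2}),\qquad\ell\le K\le K'\le r. \tag{34}$$

In addition,

$$\sum_{b\ni0,\ |b|=r}f(\hat x_b)=rf(r)+f'(r)V_r+O(\epsilon_r^2/r).$$

For a single charge we therefore have

$$\mathcal E(\hat x,\hat y)-\sum_bf(x_b)=\tau\sum_{k=1}^rf(k)-\tfrac12\tau(1-\tau)\sigma_L(r)+\Lambda_K+O(\ell^{3/2}K^{-1/2}). \tag{35}$$

Adding (33) proves (21) in cases I and II.

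*Two charges.* In case III we add (35) for the two charges, with $f=f_N$, and compute the cross terms. Let $h_b^0$ and $h_b^m$ be the two elongations, and put

$$R=\sigma_N(r)-\sigma_N(m)=f(r)-f(M)-(r-M)f'(r).$$

A bond meeting both blocks has size $k\ge m/2$. Its cross term in $\sum_b f(x'_b)$ is

$$f(x_b+h^0_b+h^m_b)-f(x_b+h_b^0)-f(x_b+h_b^m)+f(x_b)=h_b^0h_b^m\big[f''(k)+O(\epsilon_k/k^3)\big].$$

Exactly $(k-m)_+$ bonds of size $k$ cover both gaps. They cannot do so the other way round the circle, since $k\le r<n-m$. Apart from $O(\ell)$ exceptions for each $k$, the product $h_b^0h_b^m$ equals $\frac14$ on these bonds and vanishes on the others. The total is

$$\tfrac14\sum_{k\le r}(k-m)_+f''(k)+O(\epsilon_M/M)=-\tfrac14R+O(\epsilon_M/M),$$

by comparison with an integral and integration by parts.

Next consider the bracket in (12) belonging to the charge at $0$. The dilation at $m$ adds $\frac12$ to the distances from $y_0$ to $x_j$ for $m<j\le r$. It also adds $\frac12$ to the $(r-m)_+$ bonds of size $r$ covering both gaps. There are again $O(\ell)$ exceptions, all at label distance at least $m/2$. The resulting cross term is

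$$\tfrac14\Big[\sum_{m<j\le r}f'(j)-(r-m)_+f'(r)\Big]+O(\epsilon_M/M)=\tfrac14R+O(\epsilon_M/M).$$

The bracket belonging to the charge at $m$ gives the same. The three cross terms thus add up to $R/4$. The two terms $-\sigma_N(r)/8$ from (35) combine with this to give $-\sigma_N(m)/4$. Since $\epsilon_M/M\le\ell^{3/2}K^{-1/2}$, eq. (21) follows.

*The upper bound.* Take $K=\ell$ in (20). The first sum has at most $3\ell^2$ nonzero terms. Each is at most $\log(1+\tau/D_0)\le2/\ell$, because $f-\log$ is nonincreasing. The second term is at most $2\tau\ell\log(2\ell)$, and $f'(\ell)V_\ell=O(\ell)$. Further,

$$\ell f(\ell)+\sum_{k\le\ell}f(k)\ge2\ell\log\ell-C\ell,$$

and the last term of (20) is $O(\log\ell)$. Hence $\Lambda_\ell\le C\ell$. Equation (34) extends this bound to every $K\ge\ell$, using (17) only for $k\le K$. This proves (22). ∎
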